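# A short proof that high-girth LDPC matrices are good for basis pursuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimakis, Smarandache and Vontobel proved that regular zero-one matrices of logarithmic girth recover randomly supported vectors of linear sparsity by basis pursuit. For (3,6)-regular matrices the sparsity can be 0.05n. Their proof invokes the LP decoding theorem of Arora, Daskalakis and Steurer, which rests on a decomposition of pseudo-codewords into weighted trees and, for the constant 0.05, on numerical density evolution. We give a direct proof. A three-line inequality, summed over the rows of the matrix, replaces the decomposition. A single comparison of distributions, checkable by hand, replaces the density evolution.

## 1. The theorem and earlier proofs

Let $H\in\{0,1\}^{m\times n}$ be *$(d,r)$-regular*: it has $d$ ones in each column and $r$ ones in each row. Its Tanner graph has an edge $ij$ when $H_{ji}=1$. Throughout, $i$ denotes a column, $j$ a row, $N(\cdot)$ a neighbourhood, and $g$ the girth.

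*Basis pursuit recovers* $x\in\mathbb R^n$ if $x$ is the unique minimizer of $\|x'\|_1$ subject to $Hx'=Hx$.

To state the theorem with all its thresholds, we need the following recursion from [2]. Let $a$ equal $+1$ with probability $p$ and $-1$ otherwise. Given weights $w_1,w_2,\ldots\ge0$, put $Y_0=0$ and

$$
Y_t=\text{the maximum of $r-1$ independent copies of }\ w_ta+Y_{t-1}^{(1)}+\dots+Y_{t-1}^{(d-1)}. \tag{1}
$$

The summands are independent, and superscripts denote copies.

**Theorem.** Let $d\ge3$, $r\ge2$, $0<p<1/2$, and $\kappa=2(r-1)\sqrt{p(1-p)}$. Suppose that

$$
\kappa\,\bigl(\mathbb E\,e^{Y_s}\bigr)^{d-2}<1\quad\text{for some $s\ge0$ and some $w_1,\dots,w_s\ge0$.} \tag{$*$}
$$

Then there are $A,c>0$, depending only on $d,r,p$, with the following property. Let $H$ be any $(d,r)$-regular matrix. Let $S\subseteq[n]$ either contain each index independently with probability $p$, or be uniform among sets of a prescribed size $k\le pn$. With probability at least

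$$
1-An\exp\bigl(-c(d-1)^{g/4}\bigr),
$$

basis pursuit recovers **every** vector supported on $S$.

Condition $(*)$ holds in each of these cases:

* **(a)** $\kappa<1$, and hence for all sufficiently small $p$;
* **(b)** $(d,r)=(3,6)$ and $p\le0.05$.

For $g=\Omega(\log n)$, the failure probability is at most $\exp(-n^\gamma)$ for some $\gamma>0$ and all large $n$. This is the principal result of Dimakis, Smarandache and Vontobel [1, Corollary 18], together with its numerical constant.

For fixed $r>d\ge3$, Gallager [9, Appendix C] constructs arbitrarily large $(d,r)$-regular matrices of girth $\Omega(\log n)$ deterministically. As in [1], the theorem therefore gives deterministic matrices with $m=dn/r=O(k)$ rows for sparsity $k=\lfloor pn\rfloor$, which is order-optimal. Section 4 covers the remaining degrees and the accompanying transfer results of [1].

**Earlier proofs.** The proof in [1] reduces the problem to LP decoding by the triangle inequality and then cites [2]. The difficulty lies in the cited theorem, for which the following approaches are known.

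* Koetter and Vontobel [3] obtained the range (a), which is about $p\le0.01$ for degrees (3,6). They build a dual solution by summing attenuated min-sum assignments over computation trees.
* Arora, Daskalakis and Steurer [2] obtained $(*)$ and (b). They decompose pseudo-codewords into weighted "skinny trees" and prove that local optimality implies LP optimality. They reach 0.05 by evaluating (1) numerically.
* Halabi and Even [4] simplified the optimality step. They decompose only codewords, lift local optimality to graph covers, and invoke the graph-cover characterization of LP decoding.
* Vontobel [5] and Halabi and Even [6] generalized the decomposition. Jian and Pfister [7] gave related certificates from the convergence of weighted min-sum decoding.

**What is new.** The statement and the thresholds are known. The contribution consists of two simplifications.

1. We pair the messages directly with a hypothetical bad vector and show that one scalar stays nonnegative (Step 2 below). This needs no tree decomposition, local optimality, graph covers or LP duality, and it works for arbitrary weights.
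2. We prove (b) by applying the recursion once to one explicit distribution (Section 3).

The other ingredients are not new. Step 1 is the observation of [1, 8], and the moment estimate in Step 3 is from [2]. Lemma 1 has a precursor for positive min-sum messages in [3, Lemma 3], where it enters a telescoping dual construction. All of these are proved here. The only outside fact used in proving the theorem is that a binomial variable is at least the integer part of its mean with probability at least $1/2$ [13].

## 2. Proof of the recovery bound

### Step 1. Good sets are recovered

Let $K$ be the cone of vectors $\omega\in\mathbb R_{\ge0}^n$ satisfying

$$
\omega_i\le\sum_{i'\in N(j)\setminus i}\omega_{i'}\qquad\text{for every edge }ij.
$$

Given $S$, put $a_i=1$ for $i\in S$ and $a_i=-1$ otherwise. Call $S$ *good* if $\sum_i a_i\omega_i<0$ for every nonzero $\omega\in K$, and *bad* otherwise.

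If $H\nu=0$, the triangle inequality in each row gives $(|\nu_i|)_i\in K$. So if $S$ is good, $x$ is supported on $S$, and $\nu$ is a nonzero kernel vector, then

$$
\|x+\nu\|_1\ \ge\ \|x\|_1-\|\nu_S\|_1+\|\nu_{S^c}\|_1\ >\ \|x\|_1 .
$$

It remains to bound the probability that $S$ is bad.

### Step 2. A bad set forces a nonnegative message

**Lemma 1.** Let $\omega_1,\dots,\omega_r\ge0$, with each at most the sum of the others. For all real $\mu_1,\dots,\mu_r$,

$$
\sum_i\omega_i\max_{i'\ne i}\mu_{i'}\ \ge\ \sum_i\omega_i\mu_i .
$$

*Proof.* Order the indices so that $\mu_1\ge\mu_2\ge\dots\ge\mu_r$. The left side minus the right side is

$$
\sum_{i\ge2}\omega_i(\mu_1-\mu_i)-\omega_1(\mu_1-\mu_2)\ \ge\ (\mu_1-\mu_2)\Bigl(\sum_{i\ge2}\omega_i-\omega_1\Bigr)\ \ge\ 0.\qquad\square
$$

Run (1) on the edges of the graph. That is, put $y^0_{ij}=0$ and

$$
\mu^t_{ij}=w_ta_i+\sum_{j'\in N(i)\setminus j}y^{t-1}_{ij'},
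\qquad
y^t_{ij}=\max_{i'\in N(j)\setminus i}\mu^t_{i'j}. \tag{2}
$$

Suppose that $S$ is bad, and take a nonzero $\omega\in K$ with $\sum_i a_i\omega_i\ge0$. Let $\Phi_t=\sum_{ij}\omega_i\,y^t_{ij}$, where the sum is over all edges. Applying Lemma 1 in every row gives

$$
\Phi_t\ \ge\ \sum_{ij}\omega_i\,\mu^t_{ij}
\ =\ d\,w_t\sum_i a_i\omega_i+(d-1)\Phi_{t-1}
\ \ge\ (d-1)\Phi_{t-1}.
$$

Since $\Phi_0=0$, every $\Phi_t$ is nonnegative. Hence **for every $t$, some edge has $y^t_{ij}\ge0$.**

### Step 3. Nonnegative messages are unlikely

First let $S$ contain each index independently with probability $p$. Put $T=\lfloor g/4\rfloor$.

Unwinding (2) expresses $y^T_{ij}$ through the values $a_{i'}$ at the ends of non-backtracking walks from $j$ of length at most $2T-1$. Two such walks with the same endpoint would produce a cycle of length at most $4T-2<g$. So no $a_{i'}$ occurs twice, and $y^T_{ij}$ has the law of $Y_T$.

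Write $u_t=\mathbb E\,e^{Y_t}$. Step 2, a union bound over the $dn$ edges, and Markov's inequality give

$$
\Pr(S\text{ is bad})\le dn\,u_T. \tag{3}
$$

Take $w_1,\dots,w_s$ from $(*)$. For $t>s$ take $w_t=\frac12\ln\frac{1-p}{p}$, so that $(r-1)\,\mathbb E\,e^{w_ta}=\kappa$. Bounding a maximum of exponentials by their sum in (1) gives

$$
u_t\le\kappa\,u_{t-1}^{\,d-1}\qquad(t>s). \tag{4}
$$

Thus $z_t=\kappa^{1/(d-2)}u_t$ satisfies $z_t\le z_{t-1}^{d-1}$ for $t>s$, and $(*)$ says that $z_s<1$. For $T\ge s$ we obtain

$$
\Pr(S\text{ is bad})\le dn\,\kappa^{-1/(d-2)}\,z_s^{(d-1)^{T-s}}.
$$

This has the required form. Enlarging $A$ covers $T<s$.

Now let $b_k$ be the probability that a uniform $k$-set is bad. Supersets of bad sets are bad, so $b_k$ is nondecreasing in $k$. For $k\le pn$, the independently sampled set $S$ therefore satisfies

$$
\Pr(S\text{ is bad})\ \ge\ b_k\Pr(|S|\ge k)\ \ge\ b_k/2 .
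$$

So prescribing the size costs only a factor of 2.

This proves the recovery bound. Case (a) is $(*)$ with $s=0$. $\square$

## 3. The constant 0.05

Let $(d,r)=(3,6)$ and $p\le0.05$. For a random variable $X$, define

$$
F(X)=\text{the maximum of five independent copies of }\ \tfrac12(3a+X+X'),
$$

where $X'$ is a copy of $X$ and the three summands are independent. Put $M_0=0$ and $M_t=F(M_{t-1})$.

For any $s$, the weights $w_t=3\cdot2^{t-1-s}$ make $Y_t$ equal in law to $2^{t-s}M_t$ for $t\le s$. To prove (b), it therefore suffices to show that $\mathbb E\,e^{M_s}\to0$.

We use the standard increasing convex order [12, Chapter 4]. For variables bounded below, write $X\preceq W$ if $\mathbb Ef(X)\le\mathbb Ef(W)$ for every nondecreasing convex $f:\mathbb R\to\mathbb R$. We need two properties.

**(i)** *If $X\preceq W$, then $F(X)\preceq F(W)$.* Once the five signs are fixed, $f\circ F$ is a nondecreasing convex function of ten independent inputs. Replace these inputs one at a time.

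**(ii)** *If $W$ takes values in $\{0,1,2,\dots\}$, it suffices to test $f(x)=(x-k)_+$ for integers $k\ge0$.* Given $f$, let $\tilde f$ interpolate it linearly between the nonnegative integers and equal $f(0)$ on the negative axis. Then $f\le\tilde f$ and $\tilde f(W)=f(W)$. Moreover, $\tilde f(x)=f(0)+\sum_{k\ge0}c_k(x-k)_+$ with all $c_k\ge0$.

**Lemma 2.** Let $\varepsilon=1/2000$, and let $W$ have the following law.

| value | 0 | 1 | 2 | 3 | $4+\ell\quad(\ell\ge0)$ |
|---|---|---|---|---|---|
| probability | 0.2 | 0.4 | 0.215 | 0.125 | $0.045\cdot4^{-\ell}$ |

Then $F(W)+\varepsilon\preceq W$.

*Proof of (b) from Lemma 2.* We have $M_0\preceq W$, and $F$ commutes with adding constants. By (i) and induction, $M_s+\varepsilon s\preceq W$. Since $e<4$, the moment $\mathbb E\,e^W$ is finite. Hence

$$
\mathbb E\,e^{M_s}\le e^{-\varepsilon s}\,\mathbb E\,e^W\longrightarrow0.\qquad\square
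$$

*Proof of Lemma 2.* Let $V=W+W'$ be the sum of two independent copies of $W$. Let $Z$ be the maximum of five independent copies of $V+3(a+1)$. Then $Z$ is integer-valued and $F(W)=(Z-3)/2$. Put

$$
v_\ell=\Pr(V>\ell),\qquad q_\ell=0.95\,v_\ell+0.05\,v_{\ell-6},\qquad h_\ell=1-(1-q_\ell)^5 .
$$

Since $p\le0.05$, we have $\Pr(Z>\ell)\le h_\ell$. Summing tails gives, for integers $k\ge0$,

$$
2\,\mathbb E\bigl(F(W)+\varepsilon-k\bigr)_+\ \le\ L_k:=0.001\,h_{2k+2}+\sum_{\ell\ge2k+3}h_\ell .
$$

By (ii), it suffices to check that $L_k\le2\,\mathbb E(W-k)_+$.

By direct convolution, the probabilities of $V=0,1,\dots,6$ are exactly

$$
0.04,\quad0.16,\quad0.246,\quad0.222,\quad0.164225,\quad0.09425,\quad0.0451,
$$

and

$$
\Pr(V=7+\ell)=(0.01861875+0.0081\,\ell)\,4^{-\ell}\qquad(\ell\ge0). \tag{5}
$$

In (5), the first term collects the pairs with one summand at most 3. The second collects the $\ell$ pairs with both summands at least 4.

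Thus $v_\ell=1$ for $\ell<0$, and $(v_0,v_1,v_2)=(0.96,\,0.8,\,0.554)$. The next values are listed below. Every entry is an upper bound, and $v_3,\dots,v_6$ are exact.

| $\ell$ | $v_\ell$ | $q_\ell$ | $h_\ell$ |
|---|---|---|---|
| 3 | 0.332 | 0.3654 | 0.898 |
| 4 | 0.167775 | 0.2094 | 0.692 |
| 5 | 0.073525 | 0.1199 | 0.472 |
| 6 | 0.028425 | 0.0751 | 0.324 |
| 7 | 0.00981 | 0.0494 | 0.224 |
| 8 | 0.00313 | 0.0307 | 0.145 |
| 9 | 0.00096 | 0.0176 | 0.085 |
| 10 | 0.00028 | 0.0087 | 0.043 |
| 11 | 0.00009 | 0.0038 | 0.019 |

Successive probabilities in (5) have ratio below $0.4$, and also $v_6<0.4\,v_5$. Hence $v_{\ell+1}\le0.4\,v_\ell$ for $\ell\ge5$, and so $q_{\ell+1}\le0.4\,q_\ell$ for $\ell\ge11$. Using $h_\ell\le5q_\ell$, and the table for $\ell=10$, we get

$$
h_\ell\le0.019\cdot0.4^{\,\ell-11}\quad(\ell\ge10),\qquad\text{so}\qquad\sum_{\ell\ge11}h_\ell\le0.0317 .
$$

Adding up the last column, and using $h_2\le1$, now gives:

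| $k$ | 0 | 1 | 2 | 3 | $k\ge4$ |
|---|---|---|---|---|---|
| upper bound on $L_k$ | 2.916 | 1.326 | 0.5291 | 0.1599 | $0.032\cdot0.16^{k-4}$ |
| $2\,\mathbb E(W-k)_+$, exactly | 2.93 | 1.33 | 0.53 | 0.16 | $0.04\cdot0.25^{k-4}$ |

In each column the first number is smaller than the second. $\square$

This completes the proof of the theorem.

The law of $W$ was chosen to keep the check short, and it gives poor values of $A$ and $c$. Any sharper numerical verification of $(*)$, such as that in [2], can be used in Section 2 without change.

## 4. Complements

**Other degrees.** For $d=2$, inequalities (3) and (4) with $s=0$ give $\Pr(S\text{ is bad})\le2n\kappa^{\lfloor g/4\rfloor}$, with an extra factor of 2 for prescribed size. If $g\ge\beta\ln n$, this tends to zero whenever $\kappa<e^{-4/\beta}$. So there is again a positive threshold, now depending on $\beta$. If $r=1$, the kernel of $H$ is trivial. If $d=1$ and $r\ge2$, every column is repeated and the threshold is zero.

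**Transfer from channel coding.** Suppose that the zero codeword is sent and the bits in $S$ are flipped. The LP decoder of [10] minimizes $-\sum_i a_i\omega_i$ over $\omega\in[0,1]^n$, subject to

$$
\sum_{i\in U}\omega_i-\sum_{i\in N(j)\setminus U}\omega_i\le|U|-1
\qquad\text{for all $j$ and all $U\subseteq N(j)$ of odd size.}
$$

The constraints tight at $0$ are exactly those defining $K$. So $0$ is the unique optimum if and only if $S$ is good. Step 1 uses neither regularity nor girth. It therefore gives the transfer principle of [1] for every zero-one matrix: if LP decoding corrects the flips on $S$, then basis pursuit recovers every vector supported on $S$. The same equivalence shows that Sections 2 and 3 reprove the LP decoding threshold of [2].

**Approximately sparse vectors.** Here the argument of [1] is already short. Let $x$ be arbitrary, let $\hat x$ be a basis pursuit solution, and put $\nu=\hat x-x$. From $\|\hat x\|_1\le\|x\|_1$ and the triangle inequality,

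$$
\|\nu\|_1-2\|\nu_S\|_1\le2\|x_{S^c}\|_1. \tag{6}
$$

Let $|S|=k$. Suppose that $\|\cdot\|_1\ge B\|\cdot\|_\rho$ on $\ker H$, where $B>2k^{1-1/\rho}$. By Step 1, it is enough that this inequality hold on $K$. Hölder's inequality in (6) then gives

$$
\|\hat x-x\|_\rho\le\frac{2\|x_{S^c}\|_1}{B-2k^{1-1/\rho}} .
$$

The cases $\rho=2$ and $\rho=\infty$ are Theorems 13 and 14 of [1].

Our proof also gives an $\ell_1/\ell_1$ guarantee of the kind obtained in [11]. Replace the value $+1$ of $a$ and of the $a_i$ by $C>1$, keep the weights, and replace $\kappa$ by $(r-1)\,\mathbb E\,e^{w_{s+1}a}$. Steps 2 and 3 are unchanged. By continuity, the strict inequality $(*)$ persists for some $C>1$ depending only on $d,r,p$. So, with a probability bound of the same form, $C\|\nu_S\|_1\le\|\nu_{S^c}\|_1$ on all of $\ker H$. Then (6) yields, for every $x$,

$$
\|\hat x-x\|_1\le2\,\frac{C+1}{C-1}\,\|x_{S^c}\|_1 .
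$$
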